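# Finite-sample uniform dominance in sequentially randomized experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covariates are used in randomized trials on the understanding that they cannot harm precision, but the available guarantees generally hold only in the limit or permit some variance inflation. We construct sequential designs that do no harm at any sample size. Under equal allocation, and for every distribution of the units, the difference in means is unbiased, and neither its variance nor its moment generating function exceeds that under complete randomization. With $n$ units and $p$ covariates of bounded norm, its variance is also at most the first-order variance of fully interacted regression adjustment plus a term of order $\min(p,\log n)/n^2$. The designs are reversible Markov chains, which we analyse through nested least squares problems. The order $\min(p,\log n)$ is optimal among reversible designs. Exact variance dominance extends to every allocation ratio, with a slower remainder.

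## 1 Introduction

Baseline covariates can enter a randomized experiment in the analysis or in the design. In the analysis, Freedman (2008) showed that regression adjustment can be less precise than the difference in means (ANOVA). The estimator with all treatment–covariate interactions (ANHECOVA) is never asymptotically less precise (Yang and Tsiatis, 2001; Lin, 2013). Reluga, Ye and Zhao (2022) call this uniform dominance, and they explain it by comparing nested least squares problems whose first-order conditions cancel the cross term in the variance.

The design can also do harm. Minimization (Pocock and Simon, 1975) and its extensions (Ma et al., 2024) balance specified covariates as units arrive, but may inflate the variance for outcomes that are not linear in them (Zhao, Wang and Shao, 2024). Zhang (2026) removed the inflation asymptotically by letting the imbalance grow as a small power of $n$. Tao and Zhang (2026) removed it for minimization over categorical factors, with marginal imbalances bounded in probability. The Gram–Schmidt Walk design (Harshaw et al., 2024) has a finite-sample bound, but it needs all covariates in advance and allows inflation by a factor $1/\phi>1$. Its sequential version (Arbour et al., 2022) loses a further logarithmic factor, which the algorithm of Aden-Ali (2026) can replace by a constant.

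To our knowledge, none of these procedures is guaranteed to be harmless in a trial of a given size. Say that a design *exactly dominates* simple randomization if its variance is no larger for every sample size and every distribution. Stratified permuted blocks have this property, but continuous covariates must be discretized and the number of strata grows exponentially with the number of factors. This leaves open the finite-sample form of the variance inflation problem: can a design keep general covariates tightly balanced and exactly dominate simple randomization?

This article shows that it can. We carry the question of uniform dominance in Reluga, Ye and Zhao (2022) from estimators to designs. Our argument, like theirs, uses least squares, here taking as regressors the increments of a Markov chain that drives the assignments. If the chain is reversible, the first-order conditions cancel all cross terms at every sample size. Reversibility also orders the moment generating functions (Theorem 1). We give two reversible designs with small imbalance (Theorem 2), prove a matching lower bound for this class (Theorem 3), and treat unequal allocation (Theorem 4). The lemmas are proved in Appendix A.

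## 2 Sequential assignment in randomized trials

Let $U_1,\dots,U_N$ be independent and identically distributed blocks of units. When block $i$ arrives, a covariate vector $V_i\in\mathbb R^p$ is observed and a sign $T_i\in\{-1,1\}$ is assigned, using only $V_1,\dots,V_i$ and random draws. Unless stated otherwise, $\|V_i\|\le1$ in the Euclidean norm. We study the imbalance and the estimator
$$
S_N=\sum_{i=1}^NT_iV_i,\qquad \hat\beta=\frac1N\sum_{i=1}^N(D_i+T_iM_i),
$$
where $D_i$ and $M_i$ are square integrable functions of $U_i$. The target is $\beta=E(D)$. Simple randomization draws the signs as independent fair coins, and gives
$$
\operatorname{var}(\hat\beta)=\{\operatorname{var}(D)+E(M^2)\}/N. \tag{1}
$$

In the examples, a unit has covariates $X$ with $\|X\|\le1$ and potential outcomes $Y(1),Y(0)$. Write $\Delta=Y(1)-Y(0)$ and $m=\{Y(1)+Y(0)\}/2$, so that the average treatment effect is $\beta=E(\Delta)$.

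**Example 1.** A block consists of two independent, identically distributed units that arrive together, so $n=2N$. The first is treated if $T=1$ and the second if $T=-1$. With $V=(X_1-X_2)/2$, $D=(\Delta_1+\Delta_2)/2$ and $M=m_1-m_2$, the estimator $\hat\beta$ is the difference in means. Simple randomization yields two independent samples of size $N$, as complete randomization does. Then $n\operatorname{var}(\hat\beta)=\sigma^2_{\rm ANOVA}$, where
$$
\sigma^2_{\rm ANOVA}=\operatorname{var}(\Delta)+4\operatorname{var}(m),\qquad
\sigma^2_{\rm ANHECOVA}=\operatorname{var}(\Delta)+4\operatorname{var}(m-\gamma^TX).
$$
Here $\gamma$ is the population least squares slope of $m$ on $X$, and the second expression is the asymptotic variance of ANHECOVA.

**Example 2.** A block is one unit, treated if $T=1$. With $V=X$, $D=\Delta$ and $M=2m$, $\hat\beta$ is the Horvitz–Thompson estimator. Here $X$ should include a constant coordinate.

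Changing only the estimator cannot give a finite-sample guarantee. The next lemma is an application of the stepwise Bayes argument (Cohen and Kuo, 1985; Meeden, Ghosh and Vardeman, 1985).

**Lemma 1.** *In Example 1 under simple randomization, let $\tilde\beta$ be any function of the observed data whose mean squared error is at most that of $\hat\beta$ for every finitely supported distribution. Then $\tilde\beta=\hat\beta$.*

Nor can a design help if dominance is required for every fixed population. That would force $\operatorname{cov}(T_1,\dots,T_N)\preceq I$, and a matrix with unit diagonal satisfying this equals $I$ (see Harshaw et al., 2024). We therefore change the design, and take variances over both the sampling and the assignment.

## 3 A unified analysis of reversible designs

### 3.1 Dominance over simple randomization

Our designs keep a state $\omega_i$, started from $\omega_0\sim\mu$ independently of the blocks. On observing $V_i$, the design draws $(T_i,\omega_i)$ from a distribution that depends only on $(V_i,\omega_{i-1})$. We call it *reversible* if, for every value of $V_1$, the triples $(\omega_0,T_1,\omega_1)$ and $(\omega_1,-T_1,\omega_0)$ have the same conditional law. Then
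$$
(U_1,\omega_0,T_1,\omega_1)\overset{d}{=}(U_1,\omega_1,-T_1,\omega_0). \tag{2}
$$
By induction, conditionally on all the blocks, each $\omega_i$ has law $\mu$ and each $T_i$ is a fair sign. For $f\in L^2(\mu)$, write $\nabla f=f(\omega_1)-f(\omega_0)$.

We need an elementary inequality.

**Lemma 2.** *For $N\ge2$, $\lambda\in[-1,1]$ and complex $x,y$,*
$$
(1-\lambda^N)|x+y|^2\le N(1-\lambda)|x|^2+4|y|^2 .
$$

We also use the power inequality (Berger, 1965; Pearcy, 1966). If $G$ is a bounded operator on a complex Hilbert space and $w(G)=\sup_{\|f\|=1}|\langle f,Gf\rangle|$, then $w(G^N)\le w(G)^N$.

**Theorem 1.** *Every reversible design makes $\hat\beta$ unbiased and has the following properties, for every distribution of the blocks.*

*(a) The variance of $\hat\beta$ is at most the value in (1). More generally, for $N\ge2$ and $u\in L^2(\mu)$,*
$$
\operatorname{var}(\hat\beta)\le\frac{\operatorname{var}(D)+E(T_1M_1-\nabla u)^2}{N}+\frac{8E\{u(\omega_0)^2\}}{N^2}. \tag{3}
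$$

*(b) For every $N$ and every measurable $g\ge0$,*
$$
E\prod_{i=1}^Ng(U_i,T_i)\le\bar g^{\,N},\qquad \bar g=\tfrac12E\{g(U,1)+g(U,-1)\}.
$$
*The right side is the value of the left side under simple randomization.*

*Proof.* The signs have mean zero given the blocks. Hence $\hat\beta$ is unbiased, and
$$
\operatorname{var}(\hat\beta)=\operatorname{var}(D)/N+E\Big(\sum_iT_iM_i\Big)^2/N^2 .
$$
This equals (1) when $N=1$. For $N\ge2$ the first claim in (a) is (3) with $u=0$, so we prove (3).

Regress $J=T_1M_1-\nabla u$ on the closure in $L^2$ of $\{\nabla f:f\in L^2(\mu)\}$. Write $J=F+\epsilon$ for the fitted value and the residual. Both $J$ and the regressors change sign under the reversal (2), and therefore so does $\epsilon$. Thus $E\{\epsilon f(\omega_1)\}=-E\{\epsilon f(\omega_0)\}$, and the first-order conditions $E(\epsilon\nabla f)=0$ become
$$
E(\epsilon\mid\omega_0)=E(\epsilon\mid\omega_1)=0. \tag{4}
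$$
Let $\epsilon_i$ be the same function of $(U_i,\omega_{i-1},T_i,\omega_i)$. By (4) and the Markov property, the $\epsilon_i$ are uncorrelated with one another and with every function of $\omega_0$ or of $\omega_N$.

Suppose first that $F=\nabla f$. Then
$$
\sum_{i=1}^NT_iM_i=\sum_{i=1}^N\epsilon_i+(f+u)(\omega_N)-(f+u)(\omega_0).
$$
By (2), the operator $Pf(\omega)=E\{f(\omega_1)\mid\omega_0=\omega\}$ is a self-adjoint contraction on $L^2(\mu)$. The spectral theorem and Lemma 2 give
$$
\begin{aligned}
E\Big(\sum_iT_iM_i\Big)^2&=NE(\epsilon^2)+2\langle f+u,(I-P^N)(f+u)\rangle\\
&\le NE(\epsilon^2)+2N\langle f,(I-P)f\rangle+8\|u\|^2\\
&=N\{E(\epsilon^2)+E(F^2)\}+8\|u\|^2=NE(J^2)+8\|u\|^2 .
\end{aligned}
$$
In general $F$ is an $L^2$ limit of increments $\nabla f_k$. Replacing $f$ by $f_k$ changes the sum by a term of norm at most $N\|F-\nabla f_k\|$, so the bound follows on letting $k\to\infty$.

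For (b), monotone convergence allows us to take $g$ bounded. Define $Gf(\omega)=E\{g(U_1,T_1)f(\omega_1)\mid\omega_0=\omega\}$ on complex $L^2(\mu)$. By (2),
$$
\begin{aligned}
|\langle f,Gf\rangle|&\le\tfrac12E\big[g(U_1,T_1)\{|f(\omega_0)|^2+|f(\omega_1)|^2\}\big]\\
&=\tfrac12E\big[\{g(U_1,T_1)+g(U_1,-T_1)\}|f(\omega_0)|^2\big]=\bar g\,\|f\|^2 .
\end{aligned}
$$
The last step holds because the sum in braces is a function of $U_1$ alone, which is independent of $\omega_0$. Hence $w(G)\le\bar g$, and $E\prod_ig(U_i,T_i)=\langle1,G^N1\rangle\le\bar g^{\,N}$. ∎

A reversible design thus performs a regression on the increments of its own state, without estimating any coefficient. The corresponding formula for the limiting variance of a reversible chain is classical (Kipnis and Varadhan, 1986; De Masi et al., 1989), and Ball (1992) used the case $y=0$ of Lemma 2 in the same way. Part (b) is akin to the bound of Carne (1985) for reversible walks. Taking $g=\exp\{\theta(D+TM)/N\}$ gives the following consequence.

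**Corollary 1.** *Under a reversible design, $E\exp(\theta\hat\beta)$ is at most its value under simple randomization, for every real $\theta$ and every $N$.*

Every Chernoff bound for simple randomization therefore remains valid. For instance, in Example 1 with outcomes in $[0,1]$, the interval $\hat\beta\pm\{2\log(2/\alpha)/N\}^{1/2}$ has coverage at least $1-\alpha$.

### 3.2 Designs with small imbalance

By (3), it remains to find reversible designs in which $T_1b^TV_1$ is, exactly or nearly, the increment of a function with small second moment.

*The ladder design.* The state is a sequence $(\omega^{(1)},\omega^{(2)},\dots)$ of vectors in $\mathbb R^p$, and under $\mu$ all coordinates are independent standard normal. When $v$ arrives, start at level $k=1$ and proceed as follows.

1. Draw a fair sign $\eta$, and accept it with probability $\min\{1,\exp(-\eta v^T\omega^{(k)}-\|v\|^2/2)\}$.
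2. If it is accepted, assign $T=\eta$, add $\eta v$ to $\omega^{(k)}$, and stop.
3. Otherwise, leave $\omega^{(k)}$ unchanged and return to step 1 at level $k+1$.

Gaussian-preserving walks that sometimes stand still, and the device of passing unsigned vectors to a further walk, come from Liu, Sah and Sawhney (2022). The Metropolis form of the step is used by Aden-Ali (2026). What matters here is that the ladder as a whole is reversible.

**Lemma 3.** *The ladder design is reversible. Given $U_1$, the probability that the first $L$ levels all reject is at most $2^{-L}$. Both statements also hold for $p=\infty$, with $V$ in the unit ball of $\ell^2$.*

Each level can be drawn when it is first reached. For finite $p$, the expected cost is therefore $O(p)$ operations per block, and $N$ need not be known.

*The band-limited design.* To bound the imbalance uniformly in $N$, we use a single walk $\omega_i=\omega_{i-1}+T_iV_i$ that never stands still. If $\omega$ and $\omega+Tv$ have the same law, their characteristic function vanishes wherever $t^Tv=\pi$. This suggests a density whose Fourier transform has compact support. Suppose that $\|V\|_1\le s$, which holds with $s=p^{1/2}$ on the unit ball; no Euclidean bound is needed for this design. Let
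$$
\psi(z)=\frac{\cosh1-\cos z}{1+z^2},\qquad \mu(\omega)\propto\prod_{j=1}^p\psi\Big(\frac{\omega_j}{5s}\Big)^2 .
$$
Write $\tanh(z/2)=\sum_kc_kz^k$. In state $\omega$, assign $T=1$ with probability $\{1+h(\omega,v)\}/2$, where
$$
h(\omega,v)=\frac1{\mu(\omega)}\sum_{k\ge1}c_k\,\frac{d^k}{dt^k}\mu(\omega+tv)\Big|_{t=0}. \tag{5}
$$

**Lemma 4.** *The series (5) converges geometrically, $|h|\le3/4$, and the band-limited design is reversible. Under $\mu$, the coordinates are independent with mean zero and variance at most $87s^2$.*

This design is a biased coin whose probabilities always lie in $[1/8,7/8]$.

**Theorem 2.** *Both designs have the properties in Theorem 1. For every $N\ge2$ and every $b$,*
$$
\operatorname{var}(\hat\beta)\le\frac{\operatorname{var}(D)+E(M-b^TV)^2}{N}+\frac{R_N(b)}{N^2},
$$
*where $R_N(b)=8\lceil\log_2N\rceil\|b\|^2+E(M^2)$ for the ladder design, and $R_N(b)=700s^2\|b\|^2$ for the band-limited design.*

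*Proof.* Lemmas 3 and 4 show that Theorem 1 applies. For the band-limited design take $u(\omega)=b^T\omega$. Then $\nabla u=T_1b^TV_1$ and $E(u^2)\le87s^2\|b\|^2$, so (3) gives the bound.

For the ladder design take $L=\lceil\log_2N\rceil$ and $u=\sum_{k\le L}b^T\omega^{(k)}$, so that $E(u^2)=L\|b\|^2$. If one of the first $L$ levels accepts, then $T_1M_1-\nabla u=T_1(M_1-b^TV_1)$. Otherwise it equals $T_1M_1$, and this case has probability at most $1/N$ given $U_1$. Hence
$$
E(T_1M_1-\nabla u)^2\le E(M-b^TV)^2+E(M^2)/N,
$$
and (3) applies again. ∎

The residual term has coefficient exactly one. Taking $D=0$ and $M=b^TV$ shows that, for every unit vector $b$, the two designs satisfy respectively
$$
E(b^TS_N)^2\le8\lceil\log_2N\rceil+1,\qquad E(b^TS_N)^2\le700s^2 . \tag{6}
$$
Taking $b=2\gamma$ in Example 1, and using whichever design has the smaller remainder, gives the result announced in the abstract.

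**Corollary 2.** *There is a universal constant $C$ such that, in Example 1, for all $p$ and all even $n\ge4$, one of the two designs satisfies*
$$
n\operatorname{var}(\hat\beta)\le\min\Big[\sigma^2_{\rm ANOVA},\ \sigma^2_{\rm ANHECOVA}+\frac{C\{\min(p,\log n)\|\gamma\|^2+\operatorname{var}(m)\}}{n}\Big]
$$
*for every distribution. The choice of design depends only on $p$ and $n$.*

Table 1 sets these guarantees beside earlier ones.

| Design | Variance relative to simple randomization | Squared imbalance in one direction |
|---|---|---|
| Zhang (2026) | no larger in the limit | $O(N^a)$, any $0<a<1$ |
| Gram–Schmidt Walk (not sequential) | at most $1/\phi$ times | $1/(1-\phi)$ |
| Arbour et al. (2022) | $O(\log N)$ times | $O(\log N)$ |
| Ladder | no larger for every $N$ | $O(\log N)$ |
| Band-limited | no larger for every $N$ | $O(p)$ |

*Table 1: Guarantees for covariates in the unit ball. The second and third rows hold for fixed populations, and the others for independent sampling.*

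**Remark 1.** For $K$ categorical factors coded by indicators, $s=K$. The band-limited design then keeps every marginal imbalance of order $K$, whatever the numbers of levels and strata.

**Remark 2.** In Example 1, let $X\in\ell^2$ be a feature map of raw covariates $W$ whose linear functions are dense in $L^2(W)$. Applying Theorem 2 for each fixed $b$ shows that the ladder design has
$$
\limsup_n n\operatorname{var}(\hat\beta)\le\operatorname{var}(\Delta)+4E\{\operatorname{var}(m\mid W)\}.
$$
This is the semiparametric efficiency bound of Hahn (1998), reached here with no harm at any $n$.

### 3.3 The order of the imbalance

We now show that no reversible design improves on (6) by more than a constant. Fix $q\le p$. Let the first $q$ coordinates of $q^{1/2}V$ be independent, equal to $0$ with probability $1/2$ and to $\pm1$ with probability $1/4$ each, and let the other coordinates vanish. In Example 1, this law arises when $q^{1/2}X$ is uniform on $\{-1,1\}^q$.

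**Lemma 5.** *Suppose that $t^Tv=\pi$ for some $v$ in the support of this law. Then every reversible design has $|E\exp(it^TS_N)|\le2\cdot4^q/N$.*

**Theorem 3.** *If $N\ge128\cdot5^q$, then under this law every reversible design has*
$$
\max_jE(S_{N,j}^2)\ge q/(1024\pi^2).
$$
*Hence, for $N\ge640$, the best worst-case squared imbalance of a reversible design in one direction is of order $\min(p,\log N)$.*

*Proof.* Put $r=\lceil q/8\rceil$ and $a=\pi q^{1/2}/r$, so that $a^2\le64\pi^2/q$. Draw $t_1,\dots,t_q$ independently, equal to $0$ with probability $3/4$ and to $\pm a$ with probability $1/8$ each.

By Hoeffding's inequality, at least $r$ of them are nonzero, except with probability at most $e^{-q/32}$. In that case, set $v_j=q^{-1/2}\operatorname{sign}(t_j)$ on $r$ of these coordinates and $v_j=0$ elsewhere, which gives $t^Tv=\pi$. Averaging over $t$ and using Lemma 5,
$$
E\prod_{j=1}^q\Big\{\frac34+\frac14\cos(aS_{N,j})\Big\}\le e^{-q/32}+\frac{2\cdot4^q}{N}\le\frac{65}{64}e^{-q/32}\le e^{-q/64}.
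$$
Since $1-y\ge e^{-2y}$ on $[0,1/2]$, we have $3/4+(\cos z)/4\ge e^{-z^2/4}$. By Jensen's inequality, the left side is at least $\exp(-a^2E\|S_N\|^2/4)$. Therefore
$$
E\|S_N\|^2\ge q/(16a^2)\ge q^2/(1024\pi^2),
$$
and only $q$ coordinates are nonzero. The last claim follows from (6) on taking $q$ as large as allowed. ∎

## 4 Variance ordering beyond equal allocation

Suppose that units arrive singly and that the treatment indicator $A_i$ should have mean $\rho\in(0,1)$. The Horvitz–Thompson estimator is
$$
\hat\beta=\frac1N\sum_i\{\Delta_i+(A_i-\rho)M_i\},\qquad M=\frac{Y(1)}\rho+\frac{Y(0)}{1-\rho}.
$$
Let $\sigma^2(b)=\operatorname{var}(\Delta)+\rho(1-\rho)E(M-b^TX)^2$. Independent Bernoulli assignment gives variance $\sigma^2(0)/N$. If $X$ includes a constant, $\min_b\sigma^2(b)$ is the asymptotic variance of ANHECOVA.

Because $A-\rho$ is not symmetric, we build it from signs one binary digit at a time, as in Lovász, Spencer and Vesztergombi (1986). Given independent fair signs $T_1,T_2,\dots$, let $A$ indicate that $1/2+\sum_k2^{-k-1}T_k<\rho$. Martingale expansion gives $A-\rho=\sum_ka_kT_k$, where $a_k$ is a function of $T_1,\dots,T_{k-1}$ and $|a_k|\le1/2$. Moreover,
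$$
\sum_kE(a_k^2)=\rho(1-\rho),\qquad\sum_{k>K}E(a_k^2)\le2^{-K}. \tag{7}
$$
The second bound holds because at most one of the $2^K$ dyadic intervals has $\rho$ in its interior.

For $N\ge2$, put $K=\lfloor(\log_2N)^{1/2}\rfloor$ and $B=2^K$, so that $B^K\le N$. Label the units $0,\dots,N-1$ in order of arrival, and write the labels in base $B$, counting digits from the least significant. At stage $k\le K$, group together the units whose labels differ only in digit $k$. Each group has its own independent ladder design, which receives $a_{ik}X_i$ and returns $T_{ik}$. For $k>K$, the $T_{ik}$ are independent fair coins. All stages for a unit are carried out when it arrives.

**Theorem 4.** *Under this design, $\operatorname{pr}(A_i=1\mid U_0,\dots,U_{N-1})=\rho$ and $N\operatorname{var}(\hat\beta)\le\sigma^2(0)$. Moreover, for every $b$,*
$$
N\operatorname{var}(\hat\beta)\le\sigma^2(b)+2^{-K}\{16K^2\|b\|^2+(2K+1)E(M^2)\}.
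$$

*Proof.* Condition on all units and on all signs from stages before $k$. Each $T_{ik}$ is then fair, and different stage-$k$ groups are independent. So the signs of one unit are independent fair coins, independent of the data, which proves the first claim. It also follows that the sums $\sum_ia_{ik}T_{ik}M_i$ over different groups or stages are uncorrelated with one another and with $\sum_i\Delta_i$.

The vector $(U_i,T_{i1},\dots,T_{i,k-1})$ depends only on the data and random draws of units whose labels agree with $i$ from digit $k$ onwards. These sets of units are disjoint for different members of a stage-$k$ group. Within a group, the vectors are therefore independent and identically distributed, and Section 3 applies to them.

By Theorem 1, a group of size $N'$ contributes at most $N'E(a_k^2)E(M^2)$ to $N^2\operatorname{var}(\hat\beta)$. Each stage $k>K$ contributes $NE(a_k^2)E(M^2)$. Summing and using (7) proves dominance.

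By Theorem 2, a group of size $N'\le B$ also contributes at most
$$
N'E(a_k^2)E(M-b^TX)^2+8K\|b\|^2+E(M^2),
$$
a bound that is immediate when $N'=1$. Every stage-$k$ group contains a label whose $k$th digit is zero, so there are at most $N/B+B^{k-1}\le2N/B$ groups. Summing over groups and over $k\le K$, and applying (7) to the later stages, gives the last claim. ∎

The remainder tends to zero at a rate that does not involve $p$. Exact dominance and the limiting variance of ANHECOVA are thus compatible at every allocation ratio.

## 5 Discussion

No regression adjustment can be harmless at a fixed sample size, but a design can be, while recovering the gain from regression up to a second-order term. The comparison of nested least squares problems becomes exact because reversibility makes the residuals martingale differences in both directions of time.

The results have limits. They rely on independent sampling, and Section 2 shows that some assumption of this kind is necessary. Theorem 3 covers reversible designs only, so another exactly dominating design might have smaller imbalance. For unequal allocation we have not obtained bounded imbalance or Theorem 1(b). Finally, the constants are not optimized, and we give neither a limiting distribution nor a numerical study.

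## A Proofs

### A.1 Proof of Lemma 1

Fix a data set. Let $\mathcal X$ be its set of covariate values, and $\mathcal Y_a$ its set of outcome values in arm $a$. We use induction on $|\mathcal Y_0|+|\mathcal Y_1|$.

Let $X$, $Y(0)$ and $Y(1)$ be independent, with $X$ uniform on $\mathcal X$ and $\operatorname{pr}\{Y(a)=y\}=q_a(y)$ on $\mathcal Y_a$. By the induction hypothesis, the estimators agree on data sets that omit some outcome value. The difference of mean squared errors is therefore a finite sum, over data sets with all counts $n_a(y)\ge1$, of positive constants times
$$
\prod_{a,y}q_a(y)^{n_a(y)}\,\{(\tilde\beta-\beta)^2-(\hat\beta-\beta)^2\}.
$$
Integrate over the two simplices against $\prod_{a,y}q_a(y)^{-1}$, using a point mass when a simplex is a point. Each term becomes a positive multiple of an expectation under independent Dirichlet laws with parameters $n_a(\cdot)$. Under these laws $\beta$ has mean $\hat\beta$, so the term is a positive multiple of $(\tilde\beta-\hat\beta)^2$. The sum is at most zero, and hence every term vanishes. ∎

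### A.2 Proof of Lemma 2

By continuity, we may assume $|\lambda|<1$. Partial fractions and the bound $\operatorname{Re}(1-z)^{-1}\ge1/2$ for $|z|<1$ give
$$
\frac1{1-\lambda^N}=\frac1N\sum_{\zeta^N=1}\frac1{1-\zeta\lambda}\ge\frac1{N(1-\lambda)}+\frac{N-1}{2N}\ge\frac1{N(1-\lambda)}+\frac14 .
$$
Now apply $|x+y|^2\le(1/c+1/4)(c|x|^2+4|y|^2)$ with $c=N(1-\lambda)$. ∎

### A.3 Proof of Lemma 3

If $v=0$, the first level accepts and the state does not move, so both claims hold. Otherwise, a step at level $k$ depends on and changes only $Z=v^T\omega^{(k)}/\|v\|$. This is standard normal and independent of the component orthogonal to $v$, also when $p=\infty$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. The joint density of starting at $Z=z$ and accepting $\eta$ is
$$
\tfrac12\min\{\varphi(z),\varphi(z+\eta\|v\|)\}.
$$
It is invariant under $(z,\eta)\mapsto(z+\eta\|v\|,-\eta)$. A move at level $k$ also requires rejection at all lower levels. The probability of this depends only on $v$ and $\omega^{(1)},\dots,\omega^{(k-1)}$, which the move leaves unchanged. As $\mu$ is a product measure, the moves at each level are therefore reversible.

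Integrating the display and summing over $\eta$, each level accepts with probability $2\Phi(-\|v\|/2)>1/2$, independently of the other levels. This gives the bound $2^{-L}$, and shows that some level accepts almost surely. Summing over levels proves reversibility. ∎

### A.4 Proof of Lemma 4

We first show that $|\psi^{(k)}|\le3.2^k\psi$ for every $k$. Direct differentiation gives $|\psi'|/\psi\le(\cosh1-1)^{-1}+1<3.2$. For higher derivatives we use
$$
\psi(z)=\int_0^1\sinh(1-x)\cos(xz)\,dx .
$$
For $k\ge2$, put $f(x)=x^k\sinh(1-x)$, so that $|\psi^{(k)}(z)|\le|\int_0^1f(x)e^{ixz}dx|$. We have $f(0)=f(1)=f'(0)=0$, $f'(1)=-1$, and
$$
f''(x)-f(x)=k(k-1)x^{k-2}\sinh(1-x)-2kx^{k-1}\cosh(1-x).
$$
Two integrations by parts, with $\sinh(1-x)\le(1-x)\sinh1$, yield
$$
(1+z^2)|\psi^{(k)}(z)|\le1+\int_0^1|f''-f|\le1+\sinh1+2\cosh1<10(\cosh1-1).
$$
Hence $|\psi^{(k)}|\le10\psi\le3.2^k\psi$.

The function $g(t)=\mu(\omega+tv)$ is entire and is a product of $2p$ factors. By Leibniz's rule, for real $t$,
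$$
|g^{(k)}(t)|\le\{6.4\|v\|_1/(5s)\}^kg(t)\le1.28^kg(t).
$$
The series of $\tanh(z/2)$ has radius of convergence $\pi$. Thus (5) converges geometrically, and
$$
|h|\le\sum_k|c_k|1.28^k=\tan(0.64)<3/4 .
$$

Expand $g^{(k)}(1)=\sum_jg^{(k+j)}(0)/j!$. The double series below converges absolutely, so comparing coefficients in $(1+e^z)\tanh(z/2)=e^z-1$ gives
$$
\sum_kc_k\{g^{(k)}(0)+g^{(k)}(1)\}=g(1)-g(0).
$$
Equivalently,
$$
\mu(\omega)\{1+h(\omega,v)\}=\mu(\omega+v)\{1-h(\omega+v,v)\}.
$$
A step from $\omega$ to $\omega+v$ thus has the same density as the reverse step, which is reversibility.

Finally, $\psi$ is even, and is the Fourier transform of $\tfrac12\sinh(1-|x|)$ on $[-1,1]$. By Plancherel's theorem, each coordinate has variance
$$
25s^2\,\frac{\int z^2\psi^2}{\int\psi^2}=25s^2\,\frac{\int_0^1\cosh^2x\,dx}{\int_0^1\sinh^2x\,dx}=25s^2\,\frac{\sinh2+2}{\sinh2-2}<87s^2 .\qquad∎
$$

### A.5 Proof of Lemma 5

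Define $P_tf(\omega)=E\{e^{iT_1t^TV_1}f(\omega_1)\mid\omega_0=\omega\}$. By (2), this is a self-adjoint contraction on complex $L^2(\mu)$. Also $E\exp(it^TS_N)=\langle1,P_t^N1\rangle$, and
$$
\langle f,(I\mp P_t)f\rangle=\tfrac12E\big|f(\omega_0)\mp e^{iT_1t^TV_1}f(\omega_1)\big|^2 .
$$
Restrict the expectation to $\{V_1=v\}$ for the upper sign, and to $\{V_1=0\}$ for the lower sign. Each event has probability at least $4^{-q}$. On it, the expression inside the modulus is $f(\omega_0)+f(\omega_1)$, with conditional mean $2\langle1,f\rangle$. Hence both $Q=P_t$ and $Q=-P_t$ satisfy
$$
\langle f,(I-Q)f\rangle\ge2\cdot4^{-q}|\langle1,f\rangle|^2 .
$$

Let $\nu$ be the spectral measure of $Q$ at the constant function $1$. Put $H(\lambda)=\sum_{k<N}\lambda^k$, which is nonnegative on $[-1,1]$, and take $f=H(Q)1$. Then $\langle1,f\rangle=\int H\,d\nu$, while the left side equals $\int H(\lambda)(1-\lambda^N)\,d\nu\le2\int H\,d\nu$. Therefore $\int H\,d\nu\le4^q$.

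Since $H(\lambda)\ge N\lambda^N$ on $[0,1]$, we obtain $\int_{[0,1]}\lambda^Nd\nu\le4^q/N$. Adding the bounds for $Q=P_t$ and $Q=-P_t$ proves the lemma. ∎
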